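# Random-walk betweenness in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random-walk betweenness scores a vertex by the net flow of random walks through it, averaged over all sources and targets. On a network with $n$ vertices and $m$ edges, existing methods need time of order $mn$ or more to guarantee a small relative error. Here we show how to calculate the scores of all vertices and edges to relative error $\epsilon$ in time $\tilde O(m/\epsilon^2)$. The method drives many random currents through the network at once and recovers each score from an exact Fourier identity. We prove that the number of electrical circuits it solves is optimal up to logarithmic factors. We also prove that, under the orthogonal vectors hypothesis, exact calculation requires essentially quadratic time even on sparse networks.

## 1 Introduction

Centrality measures rank the vertices of a network by their importance. Among the most widely used are the *betweenness* measures, which ask how much of the traffic between other vertices a given vertex carries. Freeman (1977) sent this traffic along shortest paths. Newman (2005) sent it along random walks, and showed that the net flow of the walks equals an electrical current. Let each edge be a resistor whose conductance is the adjacency matrix element $A_{ij}$, and let $V^{(st)}$ be the voltages when a unit current enters at $s$ and leaves at $t$. The current through a vertex $i\ne s,t$ is

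$$I_i^{(st)}=\tfrac12\sum_j A_{ij}\,\bigl|V_i^{(st)}-V_j^{(st)}\bigr|,$$

and its *random-walk* or *current-flow betweenness* is either of

$$\beta_i=\binom{n-1}{2}^{-1}\sum_{s<t,\;\; s,t\ne i} I_i^{(st)},\qquad b_i=\frac2n+\Bigl(1-\frac2n\Bigr)\beta_i . \tag{1}$$

The second form, which is Newman's, also credits $s$ and $t$ with one unit each. A relative approximation to $\beta_i$ gives one to $b_i$, but not conversely. The betweenness of an edge is the absolute current along it, averaged over all pairs.

The main obstacle to using the measure is its cost. Newman's algorithm takes time $O((m+n)n^2)$. Brandes and Fleischer (2005) reduced this to one matrix inversion plus $O(mn\log n)$. With fast Laplacian solvers the total is $\tilde O(mn)$ (Mavroforakis *et al.* 2015), where $\tilde O$ hides powers of $\log(n/\epsilon)$. To our knowledge this is still the best bound for any method that guarantees a relative error.

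Faster methods promise less. Brandes and Fleischer also proposed sampling source–target pairs, which gives a small *absolute* error. But $b_i$ can be as small as $2/n$, and sampling can need of order $n$ pairs to get within a constant factor. Bozzo and Franceschet (2012) approximate the inverse Laplacian from a few eigenvectors, with no general guarantee on the scores. Avrachenkov *et al.* (2013) modify the measure and again bound the absolute error. Li and Zhang (2018) achieve relative error in nearly linear time, but for a different electrical centrality, introduced in part because of the cost of the existing ones.

In this paper we show that the original measure can be calculated in nearly linear time, and we establish two limits on further improvement.

1. All $b_i$, all $\beta_i$ and all edge scores can be found to relative error $\epsilon$ by solving $O(\epsilon^{-2}\log n)$ circuits, in total time $\tilde O(m/\epsilon^2)$. On dense networks, time $n^{2+o(1)}$ suffices even for polynomially small $\epsilon$.
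2. Any method that explores the network by solving circuits must solve $\Omega(\min\{n,\epsilon^{-2}\}/\log^2 n)$ of them to find the $\beta_i$, even if it chooses them adaptively.
3. Under the orthogonal vectors hypothesis, relative error $\epsilon=n^{-\gamma}$ with $0<\gamma\le1$ requires time $(n/\epsilon)^{1-o(1)}$ on sparse networks. The exponent in the $\tilde O(mn)$ bound is therefore optimal for exact calculation on such networks.

Several earlier ideas lie behind the method. Spielman and Srivastava (2011) found all effective resistances by solving a few circuits with random currents. Indyk (2006) estimated sums of absolute values using Cauchy random variables, and Schild (2018) and Goranci *et al.* (2024) applied his technique to electrical flows. The last of these is the closest work to ours. It estimates the load on every edge when the source–target pairs are the $m$ edges themselves. Applied to all pairs, it needs of order $n^2$ random numbers per circuit. Thinning the pairs with a cut sparsifier (Benczúr and Karger 1996) would lead to time $\tilde O(m/\epsilon^2+n/\epsilon^4)$ for the edge scores and the $b_i$, although we have not seen this combination in print. Our construction uses only $n$ pairs per circuit for any $\epsilon$, and also yields the $\beta_i$. It replaces the Cauchy law by a classical distribution whose characteristic function is a triangle wave (Feller 1971, Sec. XV.2). Estimation by averaging cosines is due to Kane *et al.* (2010), and Pettie and Wang (2025) develop sketches from characteristic functions in general.

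Section 2 derives the algorithm. Section 3 considers artificial networks designed to be difficult and uses them to prove the lower bounds. Section 4 concludes.

## 2 Calculating the betweenness

We take the network to be connected, with $n\ge4$, since components can be treated separately. Edges may have conductances $1\le A_{ij}\le w$, with $w$ at most polynomial in $n$, and we take $0<\epsilon<1$. We write $L$ for the graph Laplacian, $L^+$ for its pseudoinverse, $e_i$ for a unit coordinate vector, and $\|x\|_L=(x^TLx)^{1/2}$. Injected currents $f$ that sum to zero produce voltages $V=L^+f$.

### 2.1 Betweenness as a mean difference

Fix an edge $\{i,j\}$ and let $x=L^+(e_i-e_j)$. Since $L^+$ is symmetric, any injected currents $f$ produce a voltage difference

$$V_i-V_j=x\cdot f \tag{2}$$

across this edge. For a unit current from $s$ to $t$ the difference is $x_s-x_t$.

Let $\mu_{ij}$ be the mean of $|x_s-x_t|$ over all pairs of distinct vertices, and let $\mu'_{ij}$ be the mean over the pairs that avoid $i$. Then the betweenness of the edge is $A_{ij}\mu_{ij}$, and

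$$\beta_i=\tfrac12\sum_j A_{ij}\,\mu'_{ij}. \tag{3}$$

No term is negative, so it is enough to find each mean to relative error $\epsilon$. A vertex of degree one has $\beta_i=0$, and we omit $\mu'_{ij}$ for such vertices.

Let $\mu$ be one of these means, $S$ the set of vertices over which it is taken, and $R$ the difference between the largest and smallest values of $x$ on $S$. The two extreme vertices contribute $R$ to the sum over pairs. Each other vertex contributes a further $R$ through its two pairs with them. The sum is thus at least $(|S|-1)R$, and so

$$R\le \tfrac12 n\mu. \tag{4}$$

We will also need the rough bounds

$$\frac1{2n^2w^2}\le\mu\le1. \tag{5}$$

For the upper bound, $x$ is largest at $i$ and smallest at $j$, and $x_i-x_j$ is an effective resistance, which is at most $1/A_{ij}$. For the lower bound, Kirchhoff's law at $j$ reads $1=\sum_kA_{jk}(x_k-x_j)$. If $S$ contains every vertex, this gives $1\le nwR$. If $S$ omits $i$, let $l\neq j$ be another neighbor of $i$. Kirchhoff's law at $l$ gives $|x_i-x_l|\le nwR$, so $|x_i-x_j|\le2nwR$, and the law at $j$ then gives $1\le3nw^2R$. In both cases Eq. (4) completes the argument.

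### 2.2 Random currents

Let $\kappa$ be a random odd integer with

$$\Pr(\kappa=k)=\frac4{\pi^2k^2},\qquad k=\pm1,\pm3,\pm5,\dots \tag{6}$$

The Fourier series $|z|=\pi/2-(4/\pi)\sum_{k=1,3,\dots}k^{-2}\cos kz$, valid for $|z|\le\pi$, shows that these probabilities sum to one and that

$$\mathbb E\,e^{\mathrm i\kappa z}=1-\frac2\pi|z|\qquad\text{for }|z|\le\pi. \tag{7}$$

A *trial* consists of choosing $n$ ordered pairs $(s_r,t_r)$ of distinct vertices uniformly at random, choosing amplitudes $\kappa_r$ from Eq. (6), all independently, and solving the single circuit with injected currents

$$f=\sum_{r=1}^n\kappa_r\,(e_{s_r}-e_{t_r}). \tag{8}$$

By Eq. (2), the voltage across our edge is $\sum_r\kappa_r(x_{s_r}-x_{t_r})$, a sum of independent terms. Take a frequency $\tau>0$, put $\mu=\mu_{ij}$, and define

$$F(\tau)=\mathbb E\cos\bigl[\tau(V_i-V_j)\bigr],\qquad \theta=\frac{2n\tau\mu}{\pi}.$$

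If $\theta\le4$, then Eq. (4) gives $\tau R\le\pi$, so Eq. (7) applies to every pair that could have been chosen. Averaging first over the amplitudes and then over the pairs, we find

$$F(\tau)=\Bigl(1-\frac{\theta}{n}\Bigr)^{n}\qquad\text{for }\theta\le4. \tag{9}$$

This identity is exact. A circuit containing only $n$ of the pairs thus carries unbiased information about the mean over all of them, for every edge at once.

The same trials serve for $\mu'_{ij}$. Call a trial *usable for $i$* if none of its pairs contains $i$. This has probability $(1-2/n)^n\ge1/16$. Conditional on it, the pairs are independent and uniform among those that avoid $i$. Hence Eq. (9) holds with $\mu=\mu'_{ij}$ when $F$ is the expectation over usable trials.

### 2.3 Recovering the scores

We do not know in advance which frequencies satisfy $\theta\le4$, so we approach them from below. Let $\tau$ run through $1/n,2/n,4/n,\dots$, up to the first value exceeding $\pi nw^2$. There are $O(\log n)$ such values. By Eq. (5), $\theta<1$ at the first and $\theta\ge1$ at the last.

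Suppose that at each frequency we have an estimate $\hat F$ within $\eta=\epsilon/80$ of $F$. We stop at the first frequency with $\hat F\le\frac12$, and put

$$\hat\mu=\frac{\pi}{2\tau}\bigl(1-\hat F^{1/n}\bigr). \tag{10}$$

To bound the error, note that the first value of $\theta$ that is at least 1 is less than 2. There Eq. (9) gives $F\le e^{-1}$, so we stop no later than this. We cannot stop while $\theta\le\frac25$, since then $F\ge1-\theta\ge\frac35$. At the stopping point, therefore,

$$\tfrac25<\theta<2,\qquad F\ge(1-2/n)^n\ge\tfrac1{16},\qquad \hat F\ge\tfrac1{20}.$$

The function $n(1-F^{1/n})$ has derivative at most 20 in magnitude on $[\frac1{20},1]$. So $n(1-\hat F^{1/n})$ differs from $\theta$ by at most $20\eta<\epsilon\theta$, which is to say that $|\hat\mu-\mu|\le\epsilon\mu$.

We obtain $\hat F$ by averaging over $K=\lceil C\epsilon^{-2}\log n\rceil$ trials, or over the usable ones, with $C$ a large constant. By the Chernoff bound, at least $K/32$ trials are usable for a given vertex, except with probability $e^{-K/128}$. Given which trials are usable, their cosines are independent and identically distributed in $[-1,1]$. By Hoeffding's inequality, an average of $K'$ such cosines is wrong by more than $\eta/2$ with probability at most $2e^{-K'\eta^2/8}$. There are $O(m\log n)$ averages, so all are accurate to $\eta/2$ with probability $1-O(n^{-2})$.

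The remaining $\eta/2$ allows for numerical error. The solver of Spielman and Teng (2014) returns, with high probability, voltages $\tilde V$ with $\|\tilde V-V\|_L\le\delta\|V\|_L$ in time $\tilde O(m\log(1/\delta))$. Since $\Pr(|\kappa|>M)\le1/M$ for integer $M$, no amplitude in any trial exceeds $M=n^3K$, except with probability $n^{-2}$. Effective resistances are at most $n$, so $\|V\|_L\le n^{3/2}M$. The voltage across any edge is then wrong by at most $\delta n^{3/2}M$. All frequencies are polynomial in $n$, so taking $1/\delta$ polynomial in $n/\epsilon$ makes every cosine accurate to $\eta/2$.

The amplitudes are also easy to generate. Draw $u$ uniformly from $(0,1)$ and set $k=\lfloor1/u\rfloor$, which has probability $1/[k(k+1)]$. Accept $k$ with probability $k(k+1)/[2(2k-1)^2]$, and return $2k-1$ with a random sign. This produces Eq. (6), and each attempt succeeds with probability $\pi^2/16$. Using $O(\log(n/\epsilon))$ random bits per attempt changes the distribution by an inverse polynomial amount, which we add to the failure probability.

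The complete algorithm is as follows.

1. Generate currents from Eq. (8) and solve for the voltages. Do this $K$ times.
2. For each edge and each frequency, average $\cos[\tau(V_i-V_j)]$ over all trials, over those usable for $i$, and over those usable for $j$.
3. For each of these three averages, find the first frequency at which it is at most $\frac12$, and apply Eq. (10).
4. Calculate the vertex scores from Eqs. (3) and (1).

Each trial costs $\tilde O(m)$, and only running totals need be stored. We have proved the following.

**Theorem 1.** *With probability $1-O(n^{-2})$, this algorithm finds every $b_i$, every $\beta_i$ and every edge betweenness to relative error $\epsilon$. It solves $O(\epsilon^{-2}\log n)$ circuits, takes time $\tilde O(m/\epsilon^2)$, and uses memory $\tilde O(m)$.*

### 2.4 Dense networks

On dense networks it pays to process the trials together. Spielman and Srivastava (2011) construct, in time $\tilde O(m)$ and with high probability, a weighted Laplacian $H$ with $O(n\log n)$ edges and $\frac34L\preceq H\preceq\frac54L$. Consider the standard iteration

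$$V\leftarrow V+H^+(f-LV). \tag{11}$$

The nonzero eigenvalues of $H^+L$ lie in $[\frac45,\frac43]$, so each step multiplies the $L$-norm of the error by at most $\frac13$. Applying $H^+$ only to relative accuracy $\frac1{10}$ in the $H$-norm adds at most $\frac1{10}\cdot\frac43$ to this factor, leaving it below $\frac12$. Logarithmically many steps therefore suffice. For all $K$ trials together, one step costs $\tilde O(nK)$ plus the product of an $n\times n$ and an $n\times K$ matrix.

The averages are matrix products too, because

$$\cos[\tau(V_i-V_j)]=\cos\tau V_i\cos\tau V_j+\sin\tau V_i\sin\tau V_j .$$

For each frequency, the sums over trials for all $i$ and $j$ form the product of an $n\times2K$ and a $2K\times n$ matrix. To keep only usable trials, we set the other entries in row $i$ of the first matrix to zero.

Let $\omega(k)$ be the exponent for multiplying an $n\times n^k$ by an $n^k\times n$ matrix, which is unchanged if the three dimensions are permuted. Then relative error $\epsilon=n^{-\gamma}$ is achieved in $n^{\omega(2\gamma)+o(1)}$ operations on any network.

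Since $\omega(k)=2$ for $k\le0.32$ (Vassilevska Williams *et al.* 2024), this is $n^{2+o(1)}$ for $\epsilon\ge n^{-0.16}$. Recent preprints give $\omega(\frac12)=2$ (Uznanski 2026) and $\omega(1)\le\frac94$ (OpenAI 2026). With these, error $n^{-1/4}$ costs $n^{2+o(1)}$ and error $n^{-1/2}$ costs $n^{9/4+o(1)}$. The Brandes–Fleischer algorithm takes cubic time on dense networks.

## 3 Examples and lower bounds

### 3.1 A simple example

Take a central vertex with $k$ paths of length two attached, so that $n=2k+1$. The middle vertex of a path carries current between two other vertices only when one of them is the tip of that path. Its score is therefore $\beta_i=2/(n-1)$.

If we sample fewer than $k/2$ source–target pairs, some tip is never chosen. The corresponding $\beta_i$ is then estimated as zero, and $b_i$ at about half its true value. Sampling pairs one at a time thus requires $\Omega(n)$ circuits for even a modest relative error. A trial of the form (8) involves each tip with constant probability, and $O(\log n)$ trials are enough.

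### 3.2 A family of test networks

Both lower bounds come from one family of unweighted networks. Let $P$ and $Q$ be $r\times d$ matrices with entries $\pm1$ and rows $p_a$ and $q_a$. The *core* network has a hub $h$ and vertices $u_a^\sigma,v_a^\sigma,z_a^\sigma,c_k^\sigma$, where $1\le a\le r$, $1\le k\le d$ and $\sigma=\pm$. For all $a$, $k$ and $\sigma$ we join

- $u_a^\sigma$ to $c_k^{\sigma P_{ak}}$, and $v_a^\sigma$ to $c_k^{\sigma Q_{ak}}$;
- $z_a^\sigma$ to both $u_a^\sigma$ and $v_a^\sigma$;
- $h$ to $c_k^\sigma$.

Apart from the hub, this is a 2-lift in the sense of Bilu and Linial (2006). Exchanging the two signs is a symmetry of the network.

Fix $a$. Let $y$ be the voltages, measured from the hub, when a unit current flows from $u_a^+$ to $v_a^+$. We split $y$ into parts that are even and odd under the symmetry.

The even part is $1/[2(d+1)]$ at $u_a^\pm$, the negative of this at $v_a^\pm$, and zero elsewhere. This satisfies Kirchhoff's law because each $c_k^\sigma$ is adjacent to exactly one of $u_a^\pm$ and exactly one of $v_a^\pm$.

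Write the odd part as $\sigma\xi_b$ at $u_b^\sigma$, $\sigma\zeta_b$ at $v_b^\sigma$, and $\sigma\chi_k$ at $c_k^\sigma$. Its value at $z_b^\sigma$ is $\sigma(\xi_b+\zeta_b)/2$. Adding and subtracting Kirchhoff's laws at $u_b^+$ and $v_b^+$ gives

$$d(\xi+\zeta)=(P+Q)\chi,\qquad (d+1)(\xi-\zeta)=(P-Q)\chi+e_a. \tag{12}$$

The laws at the $c_k^+$ give $(2r+1)\chi=P^T\xi+Q^T\zeta$. Eliminating $\xi$ and $\zeta$, we get

$$\bigl[(2r+1)I-E\bigr]\chi=\frac{p_a-q_a}{2(d+1)},\qquad E=\frac{(P+Q)^T(P+Q)}{2d}+\frac{(P-Q)^T(P-Q)}{2(d+1)}. \tag{13}$$

Now attach leaves to the core, though not to $z=z_a^+$, making $\nu$ vertices in all. This does not change $y$ on the core, and each leaf has the same value of $y$ as its neighbor. When $z$ is neither source nor target, the current through it is half the voltage between $u_a^+$ and $v_a^+$. By the symmetry of $L^+$, its total over all such pairs is

$$W=\tfrac12\sum_{s<t,\;\;s,t\ne z}|y_s-y_t|\le\frac\nu2\sum_s|y_s|. \tag{14}$$

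Knowing $\beta_z$ to relative error $\epsilon$ determines $W$ to within $\epsilon W$. Knowing $b_z$ to the same error determines $W$ to within $\epsilon(W+\nu)$.

Leaves let us isolate part of this sum. Choose a set $X$ of core vertices, and consider two optional additions: $\ell$ leaves on each member of $X$, and $J$ leaves on the hub. Let $W_{00},W_{10},W_{01},W_{11}$ be the totals for the four resulting networks. In the following combination, only pairs with one leaf of each kind survive:

$$W_{11}-W_{10}-W_{01}+W_{00}=\frac{\ell J}{2}\sum_{s\in X}|y_s|. \tag{15}$$

This remains true if further leaves are present in all four networks. The networks do not depend on $a$, so the scores of the $z_a^+$ give these sums for every $a$ at once.

### 3.3 The number of circuits

Consider methods that operate on unweighted networks of at most $n$ vertices in the following way. The method is told the vertex set, a list of vertices whose scores are wanted, and the neighbors of those vertices. It learns about the rest of the network only by choosing currents $f$, with $|f_i|\le1$ and sum zero, and reading all the voltages. The readings may have arbitrary errors of size $n^{-C}$, for a fixed constant $C$. Each choice of currents may depend on earlier readings, and the method must succeed with probability $\frac23$.

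For $\epsilon\ge1/n$ and large enough $C$, our algorithm is of this kind once its currents are rescaled. So is the direct calculation of $L^+$ from $n$ circuits. We now show that the better of the two is nearly optimal.

We use a result from communication complexity. In the *gap Hamming problem*, two parties each hold a string of $d$ signs. They must decide whether the number of disagreements is at least $d/2+\sqrt d$ or at most $d/2-\sqrt d$, either answer being allowed in between. Braverman *et al.* (2016) proved that there is a constant $\rho>0$ such that any protocol with error at most $\rho$ on uniformly random strings has information cost $\Omega(d)$. In particular, given any shared randomness, its transcript has mutual information $\Omega(d)$ with the pair of strings.

It follows by the usual direct-sum argument (Barak *et al.* 2013) that solving $d$ independent uniform instances, each with error at most $\rho$, takes $\Omega(d^2)$ bits. Indeed, by independence, the mutual informations between the transcript and the individual instances sum to at most the length of the transcript. Each of them is $\Omega(d)$, since the parties could solve a single instance by generating the others privately.

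Let $r=d$, and let the two parties hold uniformly random $P$ and $Q$ respectively. Let $\Delta_a$ be the number of disagreements between $p_a$ and $q_a$. With probability $1-O(e^{-d})$ both matrices have operator norm $O(\sqrt d)$ (Vershynin 2018, Theorem 4.4.5), and then $\|E\|=O(1)$. Since $\|p_a-q_a\|_2\le2\sqrt d$, Eq. (13) gives

$$\Bigl\|\chi-\frac{p_a-q_a}{2(d+1)(2d+1)}\Bigr\|_2=O(d^{-5/2}),\qquad\text{so that}\qquad \|\chi\|_1=\frac{\Delta_a+O(1)}{(d+1)(2d+1)}. \tag{16}$$

Also $\|\chi\|_2=O(d^{-3/2})$, whence $\|(P\pm Q)\chi\|_1=O(d^{-1/2})$. By Eq. (12), the sum of $|y_s|$ over the core is then $O(1/d)$.

Take $X=\{c_1^+,\dots,c_d^+\}$ and $J=\ell d$. All four networks have $\nu=O(\ell d)$ and $\sum_s|y_s|=O(\ell/d)$, so $W=O(\ell^2)$ by Eq. (14). The right-hand side of Eq. (15) is $\frac12\ell^2d\,\|\chi\|_1$. Comparing with Eq. (16), we see that values of $\beta_z$ with relative error $\epsilon$ determine $\Delta_a$ to within $O(\epsilon d+1)$. If $\ell=d$ then $\nu=O(\ell^2)$, and values of $b_z$ do the same.

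For $\beta$ we choose $\ell=1$ and $d=\lfloor c\min\{n,\epsilon^{-2}\}\rfloor$. For $b$ we choose $\ell=d$ and $d=\lfloor c\min\{\sqrt n,\epsilon^{-2}\}\rfloor$. If $c$ is a small constant and $d$ is large, the networks have at most $n$ vertices and the error in $\Delta_a$ is below $\sqrt d$. A constant number of repetitions, taking medians, brings the failure probability below $\rho$. The method therefore solves all $d$ gap Hamming instances.

It remains to show that the parties can run the method with little communication. They run it in step using shared randomness, so both know each $f$. The neighbors of the $z_a^+$ do not depend on $P$ or $Q$. The current injected at a leaf can be moved to its neighbor, and the leaf's voltage recovered afterwards, so only the $O(d)$ core voltages need be found.

The first party sends a sparsifier of the edges determined by $P$, with weights rounded to $O(\log n)$ bits. This takes $O(d\log^2n)$ bits. The second party adds all the other edges to obtain a matrix $H$ as in Sec. 2.4, and the two carry out iteration (11). At each step the first party sends its contribution to $LV$, and the second returns the new $V$ rounded to $O(\log n)$ bits per entry. Because the iteration contracts, the rounding errors remain inverse polynomial, and $O(\log n)$ steps give voltages accurate to $n^{-C}$.

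Each circuit thus costs $O(d\log^2n)$ bits, while $\Omega(d^2)$ bits are needed in total. This gives our second result.

**Theorem 2.** *For $n$ and $1/\epsilon$ larger than a suitable constant, any method of the kind described that finds the $\beta_i$ to relative error $\epsilon$ must solve $\Omega(\min\{n,\epsilon^{-2}\}/\log^2n)$ circuits. For the $b_i$ it must solve $\Omega(\min\{\sqrt n,\epsilon^{-2}\}/\log^2n)$.*

### 3.4 The cost of high accuracy

We turn now to unrestricted algorithms. In the *orthogonal vectors problem* we are given two lists of $n_0$ vectors in $\{0,1\}^D$, and must decide whether some vector in the first is orthogonal to some vector in the second. The orthogonal vectors hypothesis says that no randomized algorithm does this in time $n_0^{2-\delta}\,\mathrm{poly}(D)$ for any $\delta>0$. It follows from the strong exponential time hypothesis (Williams 2005). It is unaffected by the recent refutation of the 3SUM and all-pairs shortest paths hypotheses (Alman and Vassilevska Williams 2026).

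We first convert the vectors to signs. In both lists, replace each 1 by $(1,1,-1,-1)$. Replace each 0 by $(1,1,1,1)$ in the first list and by $(1,-1,1,-1)$ in the second. Append $(1,1)$ to vectors of the first list and $(-1,-1)$ to those of the second. Finally, pad them with copies of $(1,1)$ and $(1,-1)$ respectively until the length $d=O(D)$ is a power of two.

Vectors whose inner product was $g$ become sign vectors with $p_a\cdot p_b=4g-2$. This is negative only for $g=0$. So for any block $B$ of $N\le n_0$ vectors from the second list,

$$\sum_{b\in B}|p_a\cdot p_b|=p_a\cdot\sum_{b\in B}p_b+4\,\#\{b\in B:\ b\text{ is orthogonal to }a\}. \tag{17}$$

The first term on the right is easily calculated for all $a$. We will obtain the left-hand side from betweenness scores.

Take a $d\times d$ Hadamard matrix whose first row is all ones. For each sign vector from the first list or from $B$, form its entrywise products with all $d$ rows of this matrix, and let these be the rows of $P$. Then $P$ contains the sign vectors themselves, $r=d(n_0+N)$, and $P^TP=rI$ by the orthogonality of the Hadamard columns.

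Put $Q=-P$ and $\Lambda=2rd+d+1$. Then $E=2rI/(d+1)$, and Eqs. (12) and (13) have the exact solution $\chi=p_a/\Lambda$ with $\zeta=-\xi$. In particular,

$$y_{u_b^+}=\frac{p_a\cdot p_b}{(d+1)\Lambda}\qquad\text{for }b\ne a. \tag{18}$$

Moreover $|y_s|\le1/\Lambda$ everywhere except at $u_a^\pm$ and $v_a^\pm$, where $|y_s|\le1$.

Take $X=\{u_b^+:b\in B\}$, $\ell=\lceil\Lambda/N\rceil$ and $J=\Lambda$, and give the hub $\Lambda$ further leaves in all four networks. Each network then has $n=\Theta(\Lambda)=\Theta(d^2n_0)$ vertices and at most $4n$ edges. In each, $\sum_s|y_s|=O(1)$ and hence $W=O(\Lambda)$.

Scores with relative error $\epsilon$, under either convention, therefore give the left-hand side of Eq. (15) to within $O(\epsilon\Lambda)$. By Eq. (18), its right-hand side is $\ell/[2(d+1)]$ times the sum in Eq. (17). We thus obtain that sum to within $O(\epsilon Nd)$. Since it is an integer, we obtain it exactly if $\epsilon\le c/(Nd)$ for a small constant $c$.

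Suppose now that some algorithm achieves $\epsilon=n^{-\gamma}$ in time $O(n^{1+\gamma-\delta})$, where we may assume $0<\delta\le\gamma\le1$. Set $N=\lfloor c\,n_0^\gamma/d\rfloor$. If this is zero, then $n_0$ is polynomial in $D$ and we can simply try all pairs. Otherwise, cover the second list by $O(d\,n_0^{1-\gamma})$ blocks of size $N$. Run the algorithm $O(\log n_0)$ times on each of the four networks for each block, taking medians. With high probability this detects an orthogonal pair if there is one, in total time

$$O\bigl(d\,n_0^{1-\gamma}\,(d^2n_0)^{1+\gamma-\delta}\log n_0\bigr)=n_0^{2-\delta}\log n_0\cdot\mathrm{poly}(D),$$

which contradicts the hypothesis.

**Theorem 3.** *Assume the orthogonal vectors hypothesis, and fix $0<\gamma\le1$ and $\delta>0$. No randomized algorithm finds all the $b_i$, or all the $\beta_i$, to relative error $n^{-\gamma}$ in time $O(n^{1+\gamma-\delta})$ on unweighted networks with $m\le4n$. In particular, none finds them exactly in time $O(n^{2-\delta})$.*

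## 4 Conclusions

Random-walk betweenness is an average over about $n^2/2$ electrical circuits, and previous calculations with a relative guarantee have had to solve about $n$ circuits. We have shown that $O(\epsilon^{-2}\log n)$ suffice, if each carries $n$ random currents with suitably distributed amplitudes. This gives every vertex and edge score to relative error $\epsilon$ in nearly linear time, with or without the end-points counted.

We have also shown that the number of circuits is optimal up to logarithmic factors. This holds for the $\beta_i$ when $\epsilon\ge1/n$, and for the $b_i$ when $\epsilon\ge n^{-1/4}$. Under the orthogonal vectors hypothesis, some approximation is unavoidable for any truly subquadratic algorithm, and the running time must grow polynomially with $1/\epsilon$.

Two questions remain open. For unrestricted algorithms on sparse networks, our bounds leave a gap between $n/\epsilon$ and $n\min\{n,\epsilon^{-2}\}$. On dense networks, we do not know whether exact scores can be found in truly subcubic time. Our results are theoretical: we have not optimized the constants or tested the method on data.
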